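\documentclass{amsart}
\usepackage{amssymb}
\usepackage{hyperref}
\newcommand{\G}{\Gamma}
\newcommand{\bb}[1]{\mathbb{#1}}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\grad}{grad}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\begin{document}

\subjclass[2020]{11F11, 11F06, 05C80}
\title{Vector-valued modular forms of weight one and large dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a representation of the modular group with finite image, the Riemann-Roch theorem determines the Hilbert-Poincar\'e series of the module of vector-valued modular forms up to one unknown, the dimension in weight one. It is shown that for almost all monomial representations of large dimension, in a sense made precise below, this unknown is as small as Riemann-Roch permits. This gives the series and the minimal weight explicitly. In particular, almost all finite index subgroups of $SL_2(\bb{Z})$ not containing $-I$ have no cusp form of weight one.
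\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
The holomorphic vector-valued modular forms for a $d$-dimensional representation $\rho$ of $\G=SL_2(\bb{Z})$ make up a free module of rank $d$ over $\bb{C}[E_4,E_6]$ \cite{MM,CF}. The basic structural problem is to find the weights of the generators, or equivalently the Hilbert-Poincar\'e series. Marks \cite{Ma} treated irreducible representations of dimension less than six. He asked for the answer in arbitrary dimension, and identified the minimal weight as the main difficulty.

For representations with finite image, which are those met in rational conformal field theory and in the study of noncongruence subgroups, the work of Bantay \cite{Ba}, Gannon \cite{Ga} and Candelori/Franc \cite{CF} reduces the problem to a single integer. Riemann-Roch gives the dimension in every weight but one. In weight one it gives only the difference
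$$\chi(\rho)=\dim\mc{H}(1,\rho)-\dim\mc{S}(1,\bar\rho)$$
between holomorphic forms for $\rho$ and cusp forms for its dual. This is the classical weight one problem, which Franc/Mason \cite{FM} name as a motivation for the whole structure theory. For congruence groups, weight one forms correspond to Galois representations, and this leads to the upper bounds of Duke \cite{Du} and Michel/Venkatesh \cite{MV}. For the remaining subgroups, which are the great majority, there is no such correspondence, and we know of exact results only for special families such as the Fermat groups \cite{Ya}. Trace formula arguments on random surfaces (cf.\ \cite{MS}) save no more than a logarithm over the trivial bound.

The present paper solves the problem for almost all subgroups. We prove (Corollary \ref{cor:subgroups}) that \emph{among the subgroups of $\G$ of given index which do not contain $-I$, the proportion having a nonzero cusp form of weight one tends to zero as the index grows.} This is the case $N=2$ of Theorem \ref{thm:main}. There we fix an even integer $N$ and consider the odd representations by monomial matrices whose nonzero entries are $N^{th}$ roots of unity; when $4\mid N$ we also require $\rho(S)$ to have zero diagonal. We show that \emph{almost all of these are irreducible and satisfy}
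$$\dim\mc{H}(1,\rho)=\max\{0,\chi(\rho)\}.$$
Their Hilbert-Poincar\'e series is then an explicit function of the eigenvalues of two matrices (Corollary \ref{cor:hp}). The words ``almost all'' cannot be dropped, since $\eta(z)\eta(23z)$ is a cusp form on every finite index subgroup of $\G_1(23)$. Our proof gives no rate of convergence.

There is no continuous parameter to perturb here, so the statement is not one of genericity. Its nearest relative is the theorem of Huang \cite{Hu} and M\'esz\'aros \cite{Me} that random regular graphs have invertible adjacency matrices. Those proofs count solutions modulo primes, which we cannot do. We compare $\rho$ instead with the representation $\rho'$ obtained by flipping one edge of the associated ideal triangulation (for such flips see \cite{Pe}). A cusp form for $\bar\rho'$ imposes a linear relation on $\mc{H}(1,\rho)$, concentrated near that edge. But any space of weight one forms whose dimension tends to infinity, however slowly, turns out to look locally like the Hardy space of the upper half-plane, and the Hardy space satisfies no such relation.

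The random surfaces involved are essentially those of Brooks/Makover \cite{BM}, with elliptic points added. The idea that an entropy inequality forces the eigenvectors of a random regular graph to have a universal local form is due to Backhausz/Szegedy \cite{BS}, and it is the model for Section \ref{sec:det}. We also borrow the balanced bases of \cite{BLY} and the entropy proof of Chang's inequality from \cite{IMR}.

Section \ref{sec:prelim} recalls the structure theory and sets up the probability space. Section \ref{sec:det} proves a determinant inequality for random graphs. Section \ref{sec:growth} bounds weight one forms, first in the mean and then in the cusps. Section \ref{sec:large} identifies the local limit of a large space of forms, and Section \ref{sec:flips} deduces the main results.

\section{Preliminaries}\label{sec:prelim}
Put
$$S=\begin{pmatrix}0&-1\\1&0\end{pmatrix},\qquad T=\begin{pmatrix}1&1\\0&1\end{pmatrix},\qquad R=TS^{-1}.$$
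Then $\G$ is generated by $R$ and $S$, with defining relations $R^3=S^4=I$ and $S^2R=RS^2$. We write $z=x+iy$ for a point of the upper half-plane $\bb{H}$, $d\mu=y^{-2}dx\,dy$, and $\mathbf{e}(t)=e^{2\pi it}$. For a unitary representation $\rho$, the space $\mc{H}(k,\rho)$ consists of the holomorphic $F:\bb{H}\to\bb{C}^d$ which are bounded as $y\to\infty$ and satisfy $F|_k\gamma=\rho(\gamma)F$ for $\gamma\in\G$. The subspace $\mc{S}(k,\rho)$ consists of those which tend to zero. A slash without subscript has weight one. All our representations are \emph{odd}, meaning that $\rho(-I)=-I$.

\subsection{The Hilbert-Poincar\'e series}
Let the eigenvalues of $\rho(T)$ be $\mathbf{e}(\lambda_j)$ with $0\leq\lambda_j<1$, and set $\lambda=\sum\lambda_j$. The following facts are in \cite{CF} and \cite[Secs 2, 3]{FM}.

\begin{thm}[Candelori/Franc, Franc/Mason]\label{thm:free}
Let $\rho$ be odd and unitary, of dimension $d$. Then $\bigoplus_k\mc{H}(k,\rho)$ is free over $\bb{C}[E_4,E_6]$ on $d$ generators, whose values at each point of $\bb{H}$ are linearly independent. Their weights $k_j$ lie in $\{1,3,\dots,11\}$ and have sum $12\lambda$. The module of cusp forms for $\bar\rho$ is free on generators of weights $12-k_j$.\qed
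\end{thm}

Let $m_k$ be the number of generators of weight $k$. Thus $m_1=\dim\mc{H}(1,\rho)$, $m_{11}=\dim\mc{S}(1,\bar\rho)$ and $\chi=\chi(\rho)=m_1-m_{11}$. Evaluating the generators at the fixed points of $S$ and $R$ shows that $\rho(S)$ has the eigenvalues $i^{-k_j}$ and $\rho(R)$ the eigenvalues $\mathbf{e}(k_j/3)$. Suppose that $\tr\rho(S)=0$, and let $d_j$ be the multiplicity of $\mathbf{e}(j/3)$ in $\rho(R)$. Solving the resulting linear equations gives
\begin{equation}\label{eq:mk}
m_3=\tfrac d2-d_1+\chi,\quad m_5=d_2-m_{11},\quad m_7=d_1-m_1,\quad m_9=\tfrac d2-d_2-\chi,
\end{equation}
and then $\sum km_k=12\lambda$ gives
\begin{equation}\label{eq:chi}
\chi(\rho)=\frac d2+\frac{d_1-d_2}{3}-\lambda.
\end{equation}

\subsection{Monomial representations}
Fix an even integer $N\geq2$, and let $U_N$ be the group of $N^{th}$ roots of unity. For even $d$, let $\mc{X}_d$ be the finite set of odd representations of $\G$ by $d\times d$ monomial matrices with nonzero entries in $U_N$, such that $\rho(S)$ has zero diagonal. The last condition is automatic if $4\nmid N$.

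Let $\Omega$ be the set of row vectors $\zeta e_j$, with $\zeta\in U_N$ and $1\leq j\leq d$, and put $V=\Omega/U_N$. We use the same letter for an element of $\Omega$ and its class in $V$. Each $\rho\in\mc{X}_d$ defines right actions $v\gamma=v\rho(\gamma)$ on both sets. If $f$ is a weight one form for $\rho$ we put $f_v=vf$, and if it is a form for $\bar\rho$ we put $f_v=\bar vf$. In either case
$$f_{v\gamma}=f_v|\gamma.$$
The product of a component for $\rho$ and the corresponding component for $\bar\rho$ depends only on the class of $v$ in $V$. Since $\mc{X}_d$ is stable under complex conjugation, whatever we prove about forms for $\rho$ holds equally for $\bar\rho$.

The \textbf{graph} $\mc{G}$ of $\rho$ has $V$ as its set of half-edges. Its edges are the orbits of $S$ and its vertices are the orbits of $R$, and we regard the two permutations as part of its structure. A vertex is trivalent or is a leaf. The number of leaves is denoted $\ell$.

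The \textbf{surface} $X$ of $\rho$ is the quotient of $V\times\bb{H}$ by the relations $(v\gamma,z)\sim(v,\gamma z)$. It is a hyperbolic orbifold of area $\pi d/3$. Let $\Delta$ be the ideal triangle with vertices $0,1,\infty$. It is rotated by $R$, and its translates form the Farey tessellation, whose dual graph is a trivalent tree. The induced triangulation of $X$ is dual to $\mc{G}$, a leaf corresponding to $\langle R\rangle\backslash\Delta$. The map $z\mapsto(v,z)$ sends the triangle $\gamma\Delta$ and the geodesic $\gamma(0,\infty)$ to the vertex and the edge containing $v\gamma$.

The \emph{height} of a point of $X$ is the largest imaginary part of its representatives. To \emph{truncate} a triangle at $y_1$ is to remove its points of height greater than $y_1$. A connected set $\mc{T}\ni\Delta$ of Farey triangles is \emph{embedded at $v$} if $\gamma\mapsto v\gamma\in V$ is injective on $\{\gamma\in\G/\{\pm I\}:\gamma\Delta\in\mc{T}\}$.

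\subsection{Random representations}
If $\rho$ is uniform in $\mc{X}_d$, then $\rho(R)$ and $\rho(S)$ are independent, and $S$ acts on $V$ as a uniform perfect matching. The number of choices of $\rho(R)$ with $\ell$ leaves and $t=(d-\ell)/3$ trivalent vertices is $d!\,N^{2t}\gcd(3,N)^\ell/(\ell!\,t!\,3^t)$. Replacing $\ell$ by $\ell+3$ multiplies this by at most $27d/\ell^3$. Hence $\ell\leq d^{2/5}$ with probability tending to one, which we abbreviate to \emph{a.a.s.}

From now on we fix any admissible sequence $\ell=\ell(d)\leq d^{2/5}$, and take $\rho$ uniform among the members of $\mc{X}_d$ with $\ell$ leaves. The symbol $\E$ denotes the average over $\rho$ and an independent uniform $v\in\Omega$, and $\E_v$ the average over $v$ alone. The letter $C$ denotes constants independent of $d$. The first Lemma collects standard estimates (cf.\ \cite{Bo}), adapted to the presence of leaves.

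\begin{lem}\label{lem:graph}
\begin{enumerate}
\item A connected set $\mc{T}\ni\Delta$ of $t$ triangles fails to be embedded at $v$ with probability at most $Ct^2d^{-3/5}$.
\item For each $\delta>0$ there is $\eta_0>0$ such that, a.a.s., every set $W$ of at most $\eta_0d$ vertices contains at most $(1+\delta)|W|$ edges and leaves together.
\item There is $c_0>0$ such that, a.a.s., at least $c_0|W|$ edges leave each set $W$ containing at most half of the vertices.
\end{enumerate}
\end{lem}

\begin{proof}
For (1), expose the triangles one at a time. Each step reaches a leaf or an earlier vertex with probability $O((t+\ell)/d)$.

For (2) we may assume that $W$ is connected. The expected number of sets with $k\leq d/6$ vertices, $j$ leaves and $e$ edges is at most
$$\binom{d}{k-j}\binom{\ell}{j}2^{3k}\Big(\frac{6k}{d}\Big)^{e}\leq C^k\Big(\frac kd\Big)^{e-k+3j/5}.$$
Here $e-k+1\geq0$. If $W$ violates the bound, then the integer $s=e-k+1+j$ exceeds $1+\delta k$, and the exponent is at least $3s/5-1\geq s/10$. The sum over $j$, $e$ and $k\leq\eta_0d$ therefore tends to zero if $\eta_0$ is small.

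The number of edges leaving $W$ is $3k-2j-2e$, so (2) with $\delta=1/4$ gives (3) for $k\leq\eta_0d$. Let $H$ be the binary entropy function. There are at most $\exp(dH(\alpha)/3+o(d))$ sets of vertices with $\alpha d$ half-edges. A given set of $\alpha'd$ half-edges is $S$-invariant with probability at most $\exp(-dH(\alpha')/2+o(d))$. If at most $c_0d$ edges leave $W$, then deleting at most $c_0d$ of its half-edges produces an invariant set. As $\alpha$ is bounded away from $0$ and $1$, the union bound succeeds for small $c_0$.
\end{proof}

\begin{lem}\label{lem:chi}
The representation $\rho$ is a.a.s.\ irreducible, and $|\chi(\rho)|\to\infty$ in probability.
\end{lem}

\begin{proof}
By \cite{EG}, two random permutations of prescribed cycle types a.a.s.\ generate a group containing $A_d$, provided that both have $o(\sqrt d)$ fixed points and one has no $2$-cycles. So we may assume that $\G$ is $3$-transitive on $V$. If $\rho$ is reducible, it commutes with a Hermitian matrix $A$ having zero diagonal and all other entries of modulus one. The product $A_{uv}A_{vw}A_{wu}$ is the same for all distinct $u,v,w$. It is therefore real, and we may suppose that it is $1$. Then $A+I$ has rank one, so $\rho$ has an invariant line with no zero coordinate. Given the permutations, there are $12$ choices for the character of this line and then at most $N^d$ for the line, and these determine $\rho$. But at least $N^{d/2+2(d-\ell)/3}$ representations have the given permutations. This proves the first claim.

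Next let $Z_k$ count the $T$-orbits in $V$ of length $k$ which pass through $k$ distinct trivalent vertices. There are $(1+o(1))d^k/k$ candidates, each present with probability $(1+o(1))d^{-k}$. Two distinct such orbits which share a vertex span more edges than vertices, and these pairs contribute $O(1/d)$ to the second moment. So $\sum_{k\leq L}Z_k$ has mean and variance tending to $\sum_{k\leq L}1/k$. Hence the number $c$ of $T$-orbits tends to infinity in probability.

An orbit of length $w$, on which $\rho(T)^w=\mathbf{e}(\alpha)$ with $0\leq\alpha<1$, contributes
\begin{equation}\label{eq:orbit}
\alpha+(w-1)/2
\end{equation}
to $\lambda$. Changing the sign of $\rho(S)$ on an edge changes the sign of $\mathbf{e}(\alpha)$ for the two orbits meeting that edge, or does nothing if they coincide. When $\mc{G}$ is connected, independent random signs on the edges thus change a uniformly random even set of the $c$ signs, and each change moves $\alpha$ by $\pm\frac12$. By \eqref{eq:chi}, $\chi$ takes any given value with conditional probability $O(c^{-1/2})$.
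\end{proof}

\section{A determinant inequality}\label{sec:det}
In this Section a matrix $\Sigma$ is made of $k\times k$ blocks $\Sigma_{ab}$, indexed by the vertices of $\mc{G}$. We write $\Sigma_a=\Sigma_{aa}$, and $\Sigma_e$ for the $2k\times2k$ principal submatrix on the endpoints of an edge $e$. For positive definite $\Sigma$ put
$$\mc{B}(\Sigma)=\sum_a\log\det\Sigma_a+\sum_{e=ab}\log\frac{\det\Sigma_e}{\det\Sigma_a\det\Sigma_b},$$
with loops omitted. On a tree, $\log\det\Sigma\leq\mc{B}(\Sigma)$ by the Hadamard-Fischer inequality. On a random graph this nearly holds for every $\Sigma$ whose typical block is small, even if $\Sigma$ is chosen after the graph.

\begin{lem}\label{lem:det}
Given $k$, $\Lambda$ and $\eps>0$, there is $\theta>0$ such that a.a.s.\ every Hermitian $\Sigma$ with
$$\Sigma\geq\Lambda^{-1},\qquad\Sigma_a\leq\Lambda,\qquad\sum_{a,b}\|\Sigma_{ab}\|^2\leq\theta d^2$$
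satisfies $\log\det\Sigma\leq\mc{B}(\Sigma)+\eps d$.
\end{lem}

\begin{proof}
The difference of the two sides is unchanged by a block diagonal change of basis. After adjusting the constants, we may thus assume that $\Sigma_a=1$. The other blocks then lie in the compact set $\mc{K}$ of matrices of norm at most $1-\Lambda^{-1}$. Moreover $\mc{B}(\Sigma)=-\sum_{e=ab}I(\Sigma_{ab})$, where $I(M)=-\log\det(1-MM^*)$.

For $M\in\mc{K}$, let $\nu_M$ be the law of $n$ independent complex Gaussian vectors with covariance $\left(\begin{smallmatrix}1&M\\M^*&1\end{smallmatrix}\right)$. We view it as a measure on $\bb{C}^{kn}\times\bb{C}^{kn}$. Its relative entropy with respect to $\nu_0$ is $nI(M)$. Choose a finite set $\mc{N}=\mc{N}^*\subset\mc{K}$, independent of $n$, such that every $\nu_M$ has relative entropy at most $n\eps/2$ with respect to some $\nu_{M'}$ with $M'\in\mc{N}$. Now fix $n$ with
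\begin{equation}\label{eq:n}
n\eps/2>2+\log(2+|\mc{N}|).
\end{equation}
Put $w=1+\min\{L,\sum_{M'\in\mc{N}}d\nu_{M'}/d\nu_0\}$, a bounded symmetric function of two variables. By monotone convergence and compactness, for large $L$ we have
\begin{equation}\label{eq:w}
\int w\,d\nu_0\leq1+|\mc{N}|,\qquad\int\log w\,d\nu_M\geq n(I(M)-\eps)\quad(M\in\mc{K}).
\end{equation}

Fix $\rho(R)$, and let $s$ denote the matching. For a family $Z=(Z_a)$ of vectors in $\bb{C}^{kn}$, let $\bar w(Z)$ be the average of $w(Z_a,Z_b)$ over the $d^2$ ordered pairs of half-edges, where $a,b$ are their vertices. A uniform matching arises by pairing consecutive terms in a uniform ordering of $V$. The average over $s$ of $\prod_{e=ab}w(Z_a,Z_b)$ is therefore at most $(d^2\bar w)^{d/2}/d!\leq e^d\bar w^{d/2}$. So the function
$$\phi(s,Z)=e^{-d}\,\bar w(Z)^{-d/2}\prod_{e=ab}w(Z_a,Z_b)$$
has mean at most one under the measure $P_0$ for which $s$ is uniform and $Z$ is an independent standard Gaussian.

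Suppose that the matchings admitting a counterexample $\Sigma=\Sigma(s)$ have probability at least $e^{-d}$. Define $P$ by taking $s$ uniform among them, and then taking for $Z$ $n$ independent Gaussian vectors with covariance $\Sigma(s)$. The relative entropy of $P$ with respect to $P_0$ is at most $d-n\E_P\log\det\Sigma$, and by Jensen's inequality it is at least $\E_P\log\phi$.

Since $w$ is bounded and $\nu_M\to\nu_0$ in total variation as $M\to0$, we have $\E_P\bar w\leq2+|\mc{N}|$ when $\theta$ is small and $d$ is large. With \eqref{eq:w} this gives
$$d-n\E_P\log\det\Sigma\ \geq\ -d-\frac d2\log(2+|\mc{N}|)-n\E_P\mc{B}(\Sigma)-\frac{n\eps d}{2}.$$
As $\log\det\Sigma-\mc{B}(\Sigma)>\eps d$, this contradicts \eqref{eq:n}.
\end{proof}

By Markov's inequality and a diagonal argument, we can now single out a class of \textbf{good} graphs with the following properties. The graph $\mc{G}$ is a.a.s.\ good. Good graphs satisfy Lemma \ref{lem:graph}(3). For each choice of parameters, all sufficiently large good graphs satisfy Lemmas \ref{lem:graph}(2) and \ref{lem:det}. Each fixed $\mc{T}$ is embedded at all but $o(d)$ half-edges of a good graph. We call $\rho$ good if its graph is.

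A \emph{local operator} $A$ consists of a Hermitian block for each vertex and a block for each oriented edge, opposite orientations carrying adjoint blocks. It defines a Hermitian matrix on $\mc{G}$, and a self-adjoint operator $\tilde A$ on the square-summable vectors of the universal covering tree.

\begin{prop}\label{prop:temp}
Consider a sequence of good graphs with $d\to\infty$, and fix $k$. Let $A$ be local operators with bounded blocks and $\tilde A\geq0$. Let $\Theta\geq0$ be matrices with bounded blocks and $\sum_{a,b}\|\Theta_{ab}\|^2=o(d^2)$. Then $\tr A\Theta\geq-o(d)$.
\end{prop}

\begin{proof}
Adding $\eps$ to $A$ changes the trace by $O(\eps d)$, so we may assume $\tilde A\geq\eps>0$. For $s\geq0$ put $G=G(s)=(\tilde A+s)^{-1}$. For adjacent vertices $a,b$ of the tree, let $G^{(ab)}$ be the inverse of the compression of $\tilde A+s$ to the component of $b$ in the tree with $a$ removed. Put $B_{ab}=\tilde A_{ab}G^{(ab)}_{bb}\tilde A_{ba}$. Schur's complement formula gives
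$$G_a^{-1}=\tilde A_a+s-\sum_{b\sim a}B_{ab},\qquad G_e^{-1}=\begin{pmatrix}G_a^{-1}+B_{ab}&\tilde A_{ab}\\ \tilde A_{ba}&G_b^{-1}+B_{ba}\end{pmatrix}.$$
Extending each of these matrices by zero, we obtain
\begin{equation}\label{eq:schur}
\sum_eG_e^{-1}-\sum_a(\deg a-1)G_a^{-1}=\tilde A+s.
\end{equation}
Functions of $\tilde A$ are invariant under deck transformations. We may therefore define $\mc{B}(G)$, and a trace $\Tr$, by summing over one lift of each vertex and edge. By \eqref{eq:schur}, the differential of $\mc{B}$ at $G$ is the trace pairing with $\tilde A+s$. Hence
$$\frac{d}{ds}\mc{B}(G)=-\Tr(\tilde A+s)G^2=\frac{d}{ds}\Tr\log G.$$
The difference $\mc{B}(G)-\Tr\log G$ tends to zero as $s\to\infty$, so it vanishes identically.

Let $\Sigma=\psi(A)$, where $\psi(x)=1/\max\{x,\eps\}$. Approximate $\psi$ and $\log\psi$ by polynomials, and recall that all but $o(d)$ neighborhoods of any given radius are trees. We find that the vertex and edge blocks of $\Sigma$ and $\log\Sigma$ are within $o(1)$ of those of $G(0)$ and $\log G(0)$, with $o(d)$ exceptions. For fixed $0<t<1$, Taylor's formula now gives
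$$\mc{B}(\Sigma+t\Theta)=\log\det\Sigma+t\tr A\Theta+O(t^2d)+o(d).$$
On the other hand $\sum\|\Sigma_{ab}\|^2=O(d)$, so Lemma \ref{lem:det} applies to $\Sigma+t\Theta$ and yields
$$\log\det\Sigma\leq\log\det(\Sigma+t\Theta)\leq\mc{B}(\Sigma+t\Theta)+o(d).$$
Thus $\tr A\Theta\geq-Ctd-o(d)$, and $t$ is arbitrary.
\end{proof}

\section{Growth of weight one forms}\label{sec:growth}
Let $\Phi$ be an $m$-tuple of forms in $\mc{H}(1,\rho)$, so that $\Phi_v$ maps $\bb{H}$ to $\bb{C}^m$. Then
$$h(v,z)=y\|\Phi_v(z)\|^2$$
is a function on $X$. The constants in this Section do not depend on $m$. We use repeatedly that $\log\|\Phi_v\|$ is subharmonic, as is every positive power of $\|\Phi_v\|$.

\subsection{A moment bound}
\begin{prop}\label{prop:moment}
There are positive constants $C,\eta,y_1$ with the following property. If $\rho$ is good, $d$ is large and $\Phi\neq0$, then some scalar multiple of $\Phi$ satisfies
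\begin{equation}\label{eq:moment}
\int_Xh^{2/3}d\mu\leq Cd,
\end{equation}
and has $\max h\geq1$ on at least $\eta d$ of the triangles truncated at $y_1$.
\end{prop}

\begin{proof}
Put $u=h^{1/3}\in L^2(X)$, and let $\mc{A}_r$ be the operator of averaging over hyperbolic circles of radius $r$. Since $\log y$ is $1$-Lipschitz, we have $\log h\leq\mc{A}_r\log h+r$, and so
\begin{equation}\label{eq:mean}
u\leq e^{r/3}\mc{A}_ru.
\end{equation}
On the quotient of $\bb{H}$ by a discrete cyclic group, the spectrum of the Laplacian lies in $[\frac14,\infty)$. The norm of $\mc{A}_r$ there is thus at most the value $\Xi(r)=O((1+r)e^{-r/2})$ of the spherical function with eigenvalue $\frac14$. Fix $r$ with $2e^{r/3}\Xi(r)\leq\frac14$.

The quantity $\E_v\int_0^1\|\Phi_v(x+iy)\|^{4/3}dx$ is a mean of bounded periodic subharmonic functions, so it is nonincreasing in $y$. Hence the part $u_2$ of $u$ above height $y_1\geq2$ has $\|u_2\|_2^2\leq Cy_1^{-1/3}\|u\|_2^2$. Fix $y_1$ so that $e^{r/3}\|u_2\|_2\leq\frac14\|u\|_2$.

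Let $W$ be the set of the $\lceil\eta d\rceil$ truncated triangles on which $\max h$ is largest, and scale $\Phi$ so that the least of these maxima is $1$. Then $u=u_0+u_1+u_2$, where $u_1$ is the restriction of $u$ to these triangles and $0\leq u_0\leq1$. We claim that, for small $\eta$,
\begin{equation}\label{eq:small}
\|\mc{A}_ru_1\|_2\leq2\Xi(r)\|u_1\|_2.
\end{equation}
Given this, \eqref{eq:mean} yields $\|u\|_2\leq e^{r/3}\mu(X)^{1/2}+\frac12\|u\|_2$, which is \eqref{eq:moment}.

A geodesic segment of length $r$ starting at height at most $y_1$ crosses at most $L=L(r,y_1)$ sides. Put $\delta=1/(4L+2)$. Take $\eta$ so small that Lemma \ref{lem:graph}(2) applies to all subsets of the $L$-neighborhood $W'$ of $W$. In the graph induced on $W'$, attach a loop to each leaf. Any $j$ edges of this graph then meet at least $j/(1+\delta)$ vertices. By Hall's theorem, there is a fractional matching of edges to their endpoints in which each edge has total weight $1/(1+\delta)$. It is an average of integral matchings. So there is a random set of edges, containing each edge with probability at least $1-\delta$, in which each component has at most one cycle.

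Discard the leaves whose loop is absent, and glue the remaining triangles of $W'$ along the chosen edges. Each resulting piece has geodesic boundary and cyclic orbifold fundamental group, so it embeds in a cyclic quotient of $\bb{H}$. A given segment of length $r$ starting in the support of $u_1$ stays within one piece with probability at least $1-(2L+1)\delta=\frac12$. Now for $u'\geq0$, the inner product $\langle\mc{A}_ru_1,u'\rangle$ is an integral over such segments. It is at most twice the expected integral over the segments which stay within a piece, and hence at most $2\Xi(r)\|u_1\|_2\|u'\|_2$. This proves \eqref{eq:small}.
\end{proof}

We call $\Phi$ \textbf{normalized} if it satisfies the conclusions of the Proposition. By subharmonicity and the Poisson formula, \eqref{eq:moment} implies
\begin{equation}\label{eq:local}
\E_v\sup_D\|\Phi_v\|\leq C_D\quad(D\subset\bb{H}\text{ compact}),\qquad\E_v\|\Phi_v(z)\|\leq C\quad(y\geq1).
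\end{equation}

\subsection{Decay in the cusps}
The cusps of $X$ can have width comparable to $d$, so a form need not begin to decay exponentially until $y$ is of that size. The next result gives a slow decay which starts at once.

\begin{prop}\label{prop:decay}
Assign to each $\rho$ a tuple $\Phi$ which is zero or normalized, and is zero unless $\rho$ is good. Then
$$\E\|\Phi_v(x+iy)\|\leq C(\log y)^{-1/2}\qquad(2\leq y\leq d^5).$$
\end{prop}

\begin{proof}
It suffices to treat a single form $f$, depending on $\rho$ and vanishing unless $\rho$ is good, and to prove the bound with an extra factor $(\E\,d^{-1}\int_X(y|f|^2)^{2/3}d\mu)^{3/4}$. Indeed, we may then take for $f$ a Gaussian linear combination of the entries of $\Phi$ and average. By homogeneity we assume that this factor is $1$, so that \eqref{eq:local} holds with $\E$ in place of $\E_v$. We may also assume that $y$ is large.

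Put $B=\lfloor y^{1/100}\rfloor\leq d^{1/20}$, $M=B^{1/10}$, and $a_v(t)=B^{-1}\int_0^Bf_v(s+it)\,ds$. Express $f_v(x+iy)$ as a Poisson integral over the line of height $1$. Averaging the Poisson kernel over translations by $[0,B]$ changes it by $O(B/y)$ in $L^1$. Hence $\E|f_v(x+iy)|\leq\E|a_v(1)|+C/B$, and we must show that
\begin{equation}\label{eq:goal}
\E|a_v(1)|\leq C(\log M)^{-1/2}.
\end{equation}

\emph{A Poincar\'e series.} Mark each element of $V$ independently with probability $1/B$, and include the marks in $\E$. For good $\rho$ and marked $e_j$, choose $\beta(e_j)\in\{\pm1,\pm i\}$ with $\operatorname{Re}\beta(e_j)a_{e_j}(1)\geq\frac12|a_{e_j}(1)|$. Otherwise put $\beta(e_j)=0$. Extend $\beta$ to $\Omega$ by $\beta(\zeta v)=\bar\zeta\beta(v)$, and set
$$c(v)=\sum_{j=0}^{B-1}\beta(vT^{-j}).$$
If the $vT^{-j}$ are distinct in $V$, then $|c(v)|$ is bounded by a binomial variable of mean one. So Lemma \ref{lem:graph}(1) gives $\E|c(v)|^8\leq C+CB^{10}d^{-3/5}\leq C$.

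We have $\E\,c(v)\int_0^1f_v(s+it)\,ds=B\,\E\,\beta(v)a_v(t)$. For $t\leq1$, applying $S$ in \eqref{eq:local} gives $\E|f_v(it)|\leq C/t$. By Cauchy's theorem, then, $\E|a_v(t)-a_v(1)|\leq CB^{-1}\log(1/t)$. Integrating over $t$, we obtain
\begin{equation}\label{eq:lower}
\frac{\log M}{2}\,\E|a_v(1)|\leq\Big|\E\,c(v)\int_{1/M}^1\int_0^1f_v(s+it)\frac{ds\,dt}{t}\Big|+C.
\end{equation}
Let $\mc{F}=\{z:0\leq\operatorname{Re}z\leq1,\ |z|\geq1,\ |z-1|\geq1\}$. The strip $0\leq\operatorname{Re}z\leq1$ is tiled by translates $\gamma\mc{F}$, and the cusps $\gamma^{-1}\infty$ are distinct. Fold the integral into $\mc{F}$ and replace $v$ by $v\gamma^{-1}$ in each term. The expectation on the right of \eqref{eq:lower} becomes
$$\int_{\mc{F}}\E\big[(\im z)^{1/2}f_v(z)P_v(z)\big]d\mu,\qquad P_v(z)=\sum_\gamma\alpha_\gamma(z)\,c(v\gamma^{-1}).$$
Here $\alpha_\gamma$ is not random, $|\alpha_\gamma(z)|^2=\im\gamma z$ if $1/M\leq\im\gamma z\leq1$, and $\alpha_\gamma(z)=0$ otherwise. At most $1+10/t$ of these $\gamma$ have $\im\gamma z>t$ \cite[Lem 2.10]{Iw}. So $P_v(z)$ has $O(M)$ terms, and $\sum|\alpha_\gamma|^2=O(\log M)$. The matrices which occur have entries $O(M)$, so $\gamma^{-1}\Delta$ is at distance $O(M)$ from $\Delta$ in the Farey tree.

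By H\"older's inequality, \eqref{eq:goal} will follow from $\E|P_v(z)|^4\leq C(\log M)^2$. Expand the fourth power. The terms in which no $\gamma$ occurs exactly once contribute $O((\log M)^2)$. There are $O(M^4)$ other terms, so it is enough to prove that
\begin{equation}\label{eq:four}
\big|\E\,c(vg_1)c(vg_2)\overline{c(vg_3)c(vg_4)}\big|\leq CMB^{-1/2}.
\end{equation}
Here the $g_j\Delta$ lie in a connected set $\mc{T}\ni\Delta$ of $O(M)$ triangles, and one of the cusps $g_j\infty$, say $\mathfrak{a}$, differs from the other three.

\emph{Random signs.} Let $\mc{Z}$ be the group of functions $\epsilon:V\to\{\pm1\}$ with $\epsilon(vS)=\epsilon(v)$ and $\epsilon(v)\epsilon(vR)\epsilon(vR^2)=1$. It is the group of cycles of $\mc{G}$ modulo two. Viewing $\epsilon$ as a diagonal matrix, put
$$\rho_\epsilon(R)=\rho(R)\epsilon,\qquad\rho_\epsilon(S)=\epsilon\rho(S).$$
This is a free action of $\mc{Z}$ which preserves $\mc{G}$ and $\rho(T)$. Condition on the marks and on the orbit of a good representation $\rho$, so that only a uniform $\epsilon$ remains random. We have $v\rho_\epsilon(g)=\epsilon_v(g)\,v\rho(g)$, where $\epsilon_v(g)$ is the product of the signs $\epsilon(v\gamma)$ over any path of Farey edges $\gamma(0,\infty)$ from $\infty$ to $g\infty$. It suffices to check this for $g=R$ and $g=S$. The product in \eqref{eq:four} is therefore a function of $\beta$, multiplied by the character $\sigma_v(\epsilon)=\prod_j\epsilon_v(g_j)$.

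Fix $L$ with $(2^L-1)c_0>1$, and let $\mc{T}^+$ be the $L$-neighborhood of $\mc{T}$. Let $U\subset V$ be a set at whose points $\mc{T}^+$ is embedded, with pairwise disjoint images. We claim that the signs $\sigma_v$, $v\in U$, are independent and uniform.

Remove the images of $\mc{T}$ from $\mc{G}$. Each edge leaving a component of what remains is attached to its own branch of $2^L-1$ vertices in that component. By Lemma \ref{lem:graph}(3), there is only one component. Given $v\in U$, the triangles of $\mc{T}$ with vertex $\mathfrak{a}$ form a path, whose image can thus be closed to a cycle through that component. Among the sides of the triangles of $\mc{T}$, this cycle crosses exactly those ending at $\mathfrak{a}$. So it has $\sigma_v=-1$, while $\sigma_{v'}=1$ for all other $v'\in U$. This proves the claim.

By independence, the mutual informations satisfy
$$\sum_{v\in U}I(\sigma_v;\beta)\leq H(\beta)\leq(\text{number of marks})\cdot\log4,$$
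where $H$ denotes entropy. By Pinsker's inequality, the mean square of $\E[\sigma_v\mid\beta]$ is at most $2I(\sigma_v;\beta)$. The image of $\mc{T}^+$ at $v$ meets its image at $v'$ for only $O(M^2)$ values of $v'$, so the half-edges at which $\mc{T}^+$ is embedded split into $O(M^2)$ sets $U$. On average there are $d/B$ marks. By Cauchy-Schwarz and the bound on $\E|c|^8$, these half-edges contribute $O(MB^{-1/2})$ to \eqref{eq:four}. The others contribute $O(Md^{-3/10})$ by Lemma \ref{lem:graph}(1), which is smaller.
\end{proof}

\begin{cor}\label{cor:tail}
Let $\Phi$ be as in Proposition \ref{prop:decay}, and let $f$ be such an assignment with $m=1$. For $4\leq Y\leq d^4$,
$$\E\sup_{0\leq x\leq2,\ y\geq Y}\|\Phi_v(z)\|\leq\frac{C}{\sqrt{\log Y}},\qquad\E\int_0^2\int_Y^{Y^2}|f_v'(z)|\,dy\,dx\leq C.$$
If $Y\geq d^2$, the upper limit $Y^2$ may be replaced by $\infty$.
\end{cor}

\begin{proof}
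The first bound follows from the Proposition at height $Y/2$ and the Hardy-Littlewood maximal theorem in $L^2$, applied to $\|\Phi_v\|^{1/2}$. For the second we use the Littlewood-Paley inequality in $H^1$ \cite[Ch XIV, Sec 3]{Zy}. It bounds the mean over a period of $(\int_{Y/2}^\infty(y-Y/2)|f_v'|^2dy)^{1/2}$ by an absolute constant times the mean of $|f_v(x+iY/2)|$. Cauchy-Schwarz on $[Y,Y^2]$ then costs a factor $O(\sqrt{\log Y})$. The last statement follows from \eqref{eq:local} and the Fourier expansion of $f_v$, whose period is at most $Nd$.
\end{proof}

\section{Large spaces of weight one forms}\label{sec:large}
Let $\rho$ be good, let $X_0$ be the part of $X$ of height at most $y_1$, and let $\Phi$ be a basis of an $m$-dimensional subspace of $\mc{H}(1,\rho)$. Following \cite{BLY}, we call $\Phi$ \textbf{balanced} if $\int_{X_0}\Phi\Phi^*\|\Phi\|^{-2}d\mu$ is a scalar matrix. Every subspace has such a basis. Indeed, $\int_{X_0}\log(|\langle\Phi,\xi\rangle|/\|\Phi\|)\,d\mu$ is bounded below for unit vectors $\xi$. So $g\mapsto\int_{X_0}\log(\|g\Phi\|/\|\Phi\|)\,d\mu$ tends to infinity with $\|g\|$ on $SL_m(\bb{C})$, and $g\Phi$ is balanced at a minimum. A balanced basis satisfies
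\begin{equation}\label{eq:spread}
\int_{X_0}\int_{X_0}\frac{|\langle\Phi(p),\Phi(p')\rangle|^2}{\|\Phi(p)\|^2\|\Phi(p')\|^2}\,d\mu(p)\,d\mu(p')=\frac{\mu(X_0)^2}{m}.
\end{equation}

Put $K_v(z,w)=\langle\Phi_v(z),\Phi_v(w)\rangle$, which is holomorphic in $(z,\bar w)$. If $\Phi$ is normalized and $v$ is uniform, then by \eqref{eq:local} the laws of these kernels form a tight family for locally uniform convergence.

\begin{prop}\label{prop:szego}
Take a sequence of good representations with $d\to\infty$, and balanced normalized bases $\Phi$ with $m\to\infty$. If $K_v$ converges in law to $K$, then almost surely $K(z,w)$ is a positive multiple of the Szeg\H{o} kernel $i/(z-\bar w)$.
\end{prop}

\begin{proof}
We first show that $p=\mathbf{P}(K\equiv0)$ is zero. The normalization gives $p<1$. If $K\not\equiv0$, then $K(z,z)$ has isolated zeros. Consider the set of truncated triangles on which $\max h<\tau$, and let $d\to\infty$ and then $\tau\to0$. The density of this set tends to $p$, and the proportion of edges leaving it tends to zero. So $p=0$ by Lemma \ref{lem:graph}(3).

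Write $H=\|\Phi\|^2$, $\partial=\partial/\partial z$ and $\nabla F=\partial F-F\,\partial\log H$. Away from the zeros of $\Phi$ define
$$\kappa=4y^2\partial\bar\partial\log H=4y^2\|\nabla\Phi\|^2/H.$$
The integral of $\kappa$ over $X$ is $4\pi$ times the degree of the map to $\bb{P}^{m-1}$ defined by $\Phi$. By the valence formula this degree is at most $d/12$, so
\begin{equation}\label{eq:upper}
\int_X\kappa\,d\mu\leq\mu(X).
\end{equation}
The main point is the opposite inequality
\begin{equation}\label{eq:cheeger}
\int_X\sqrt\kappa\,d\mu\geq\mu(X)-o(d).
\end{equation}

\emph{A cutoff.} Fix $\eps>0$. Choose $y_2>y_1$ and a smooth function $0\leq\omega_1\leq1$ of the height, vanishing above $y_2$, with $\int_X(1-\omega_1+|\grad\omega_1|)\,d\mu\leq\eps d$. Gradients are taken in the hyperbolic metric. On the region of height at most $y_2$, choose a $\G$-equivariant smooth partition of unity $\{\varphi_a\}$ indexed by the triangles. We take the supports compact, and disjoint for nonadjacent triangles. Let $D$ be a closed $R$-invariant disc whose interior contains the support of $\varphi_\Delta$.

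Call the vertex of $v$ \emph{tame} if the $2$-neighborhood of $\Delta$ is embedded at $v$, if $h(v,\cdot)\leq\Lambda$ on $D$, and if $h(v,\cdot)\geq\Lambda^{-1}$ somewhere on the support of $\varphi_\Delta$. By tightness, and since $p=0$, the proportion of other vertices is as small as we like for large $\Lambda$. Let $\omega_2$ be the sum of those $\varphi_a$ for which $a$ and all its neighbors are tame. For tame $a$, the Riesz decomposition of $\log H$ bounds the integral of $|\log h|+|\grad\log h|$ over the support of $\varphi_a$, in terms of $\Lambda$ and $D$ alone. Let $0\leq\psi\leq1$ be a smooth bump function with $\psi(0)=1$. For large $L$, the function $\omega=\omega_1\omega_2\,\psi(L^{-1}\log h)$ then satisfies
\begin{equation}\label{eq:cutoff}
\int_X(1-\omega+|\grad\omega|)\,d\mu\leq3\eps d.
\end{equation}
On its support, $h$, $h^{-1}$, $\grad h$, $\grad\omega$ and $\kappa$ are bounded independently of $d$.

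\emph{A positive form.} Lift these functions to $\bb{H}$. For smooth compactly supported $F$, the function $u=\omega|F|^2/H$ satisfies
$$\int_{\bb{H}}u\,d\mu=\int_{\bb{H}}y\frac{\partial u}{\partial y}\,d\mu\leq\int_{\bb{H}}2y|\partial u|\,d\mu,$$
while $2y|\partial u|\,H\leq2y\,\omega|F|(|\nabla F|+|\bar\partial F|)+|\grad\omega||F|^2$. With $b=\sqrt\kappa+\eps$, it follows that
$$Q(F)=\int\Big\{\omega\Big[\Big(\frac b2+\eps-1\Big)|F|^2+\frac{2y^2}{b}|\nabla F|^2+\frac{y^2}{\eps}|\bar\partial F|^2\Big]+|\grad\omega||F|^2\Big\}\frac{d\mu}{H}$$
is nonnegative when the integral is taken over $\bb{H}$. The same integrand makes sense on $X$ if $F$ transforms like the entries $\Phi^1,\dots,\Phi^m$ of $\Phi$. There, by \eqref{eq:cutoff},
\begin{equation}\label{eq:QPhi}
\sum_jQ(\Phi^j)\leq\int_X\sqrt\kappa\,d\mu-\mu(X)+C\eps d,
\end{equation}
with $C$ absolute.

\emph{Discretization.} For each tame vertex $a$, choose $v\in\Omega$ lying over it, and work near $a$ with the $v$-component. Let $z_0$ be the Euclidean center of $D$. To a family $\xi=(\xi_a)$ of vectors in $\bb{C}^k$ attach
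$$F_\xi=\sum_{a\text{ tame}}\varphi_a\sum_{n<k}\xi_{a,n}(z-z_0)^n.$$
Then $Q(F_\xi)=\langle A\xi,\xi\rangle$ for a local operator $A$ with bounded blocks. The universal cover of each component of the tame subgraph is a subtree of the Farey tree, so the positivity of $Q$ on $\bb{H}$ gives $\tilde A\geq0$.

Let $\xi^j_a$ consist of the first $k$ Taylor coefficients of $\Phi^j_v$ for tame $a$, and be zero otherwise. Put $\Theta=\sum_j\xi^j\xi^{j*}$. Cauchy's estimates for $\bb{C}^m$-valued functions do not depend on $m$. So we can fix $k$, independent of $d$, with
$$\Big|\tr A\Theta-\sum_jQ(\Phi^j)\Big|\leq\eps d.$$
The entries of $\Theta_{aa'}$ are Taylor coefficients of $\langle\Phi_v(z),\Phi_{v'}(z')\rangle$, which is uniformly bounded on $D\times D$. By \eqref{eq:spread}, for all but $o(d^2)$ pairs this function is $o(1)$ in mean square on a fixed open subset. Montel's theorem gives $\sum\|\Theta_{aa'}\|^2=o(d^2)$. Now Proposition \ref{prop:temp} shows that $\tr A\Theta\geq-o(d)$. Since $\eps$ is arbitrary, \eqref{eq:QPhi} proves \eqref{eq:cheeger}.

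\emph{The limit.} By \eqref{eq:upper} and \eqref{eq:cheeger}, $\int_X(\sqrt\kappa-1)^2d\mu=o(d)$. Also $4y^2\partial\bar\partial\log h=\kappa-1$. Hence the logarithm of $u(z)=(yK(z,z))^{1/2}$ is almost surely harmonic away from the isolated zeros of $u$, and so $u$ is subharmonic. Its expectation is subharmonic and $\G$-invariant, and is $O(y^{1/2})$ at the cusp by \eqref{eq:local}. It therefore extends subharmonically over the cusp, and is constant. It follows that $u$ is almost surely harmonic. A positive harmonic function with harmonic logarithm is constant. Thus $K(z,z)$ is a positive multiple of $1/y$, and this determines $K(z,w)$.
\end{proof}

\section{Flips and the dimension formula}\label{sec:flips}
Define $\gamma_1=R$, $\gamma_2=R^2$ and $\gamma_{j+2}=S\gamma_j$, so that $\gamma_{j+4}=-\gamma_j$. The geodesics $\gamma_j(0,\infty)$, $1\leq j\leq4$, run in order around the ideal quadrilateral $\mc{Q}=\Delta\cup S\Delta$, with vertices $\infty,1,0,-1$. From $T=RS$ and $R^3=I$ we get
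\begin{equation}\label{eq:corner}
\gamma_{j+1}S=\gamma_jT^{n_j},\qquad n_j=\begin{cases}1&j\text{ odd,}\\2&j\text{ even.}\end{cases}
\end{equation}
For functions $F,G$ on $\bb{H}$, write $F_j=F|\gamma_j$, $G_j=G|\gamma_j$ and
$$J_Y(F,G)=\sum_{j=1}^4\int_{i/Y}^{iY}F_{j+1}G_j\,dz.$$
The summand has period four in $j$. Apply $S$ to the lower end of the $(j+1)^{st}$ integral, and combine it with the upper end of the $j^{th}$. For $Y<Y'$, \eqref{eq:corner} and Cauchy's theorem give
\begin{multline}\label{eq:tail}
J_{Y'}-J_Y=\sum_{j=1}^4\Big(\int_{iY}^{iY+n_j}-\int_{iY'}^{iY'+n_j}\Big)F_{j+1}G_j\,dz\\
+\sum_{j=1}^4\int_{iY}^{iY'}\big[F_{j+1}(z+n_j)-F_{j+1}(z+n_{j+1})\big]G_j(z+n_j)\,dz.
\end{multline}

Suppose that $\Delta$, $S\Delta$ and their four neighbors are embedded at $v\in\Omega$. Put $v_j=v\gamma_j$, and let $\pi$ be the monomial matrix with $v_j\pi=v_{j+1}$ which fixes the other $d-4$ coordinates. The \textbf{flip} of $\rho$ at $v$ is the representation $\rho'$ given by
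$$\rho'(R)=\rho(R),\qquad\rho'(S)=\pi^{-1}\rho(S)\pi.$$
If these six triangles are not embedded, we put $\rho'=\rho$. The flip changes neither the $v_j$ nor the embedding condition, so for each $v$ it is a bijection. Hence $(\rho',v)$ has the same law as $(\rho,v)$. The matrices $\rho'(T)$ and $\rho(T)$ differ in at most eight rows, so \eqref{eq:chi} and \eqref{eq:orbit} give
\begin{equation}\label{eq:eight}
|\chi(\rho')-\chi(\rho)|\leq8.
\end{equation}

\begin{lem}\label{lem:flip}
Assume that the six triangles are embedded at $v$. Let $f\in\mc{S}(1,\bar\rho')$ and $g\in\mc{H}(1,\rho)$, or let $f\in\mc{H}(1,\rho')$ and $g\in\mc{S}(1,\bar\rho)$. Then $J_\infty(f_v,g_v)=0$.
\end{lem}

\begin{proof}
For $w\in V$ put $I(w)=\int_0^{i\infty}f_wg_w\,dz$. This converges because one factor is cuspidal. Since $\rho'(R)=\rho(R)$, Cauchy's theorem on $\Delta$ gives $I(w)+I(wR)+I(wR^2)=0$. So the sum of $I(w)$ over the half-edges outside the two triangles of $\mc{Q}$ is zero.

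Whenever $w\rho'(S)=w\rho(S)$, we have $I(wS)=-I(w)$. All terms of the sum therefore cancel in pairs, except for the four half-edges $w_j=v_j\rho(S)=v_{j+1}\rho'(S)$. For these,
$$I(w_j)=\int_0^{i\infty}(f_{v_{j+1}}|S)(g_{v_j}|S)\,dz=-\int_0^{i\infty}f_{v_{j+1}}g_{v_j}\,dz.\qedhere$$
\end{proof}

\begin{lem}\label{lem:cauchy}
Let $F$ be holomorphic on $\bb{H}$. Suppose that on the strip $0\leq x\leq2$, $y\geq4$, each $F_j$ is bounded and $\iint y^{-1}|F_j'|\,dx\,dy$ is finite. Then
$$J(\zeta)=\lim_{Y\to\infty}J_Y\big(F,(z-\zeta)^{-1}\big)$$
exists and is holomorphic in the lower half-plane. If it vanishes there, then $F=0$.
\end{lem}

\begin{proof}
For $G=(z-\zeta)^{-1}$ we have $G_j=O(1/y)$ as $y\to\infty$, locally uniformly in $\zeta\neq0,\pm1$. By \eqref{eq:tail}, the limit exists and is holomorphic on the complement in $\bb{C}$ of the closed boundary of $\mc{Q}$. Changing variables shows that $J$ is the Cauchy integral over this boundary of the function equal to $F|\gamma_{j+1}\gamma_j^{-1}$ on the $j^{th}$ side.

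The exterior of $\mc{Q}$ in $\bb{C}$ is connected and contains the lower half-plane, so $J$ vanishes on all of it. By the jump formula for Cauchy integrals, the four functions $F|\gamma_{j+1}\gamma_j^{-1}$ all equal the same multiple of $J$ inside $\mc{Q}$. The first three give
$$F|R=F|SR^{-1}=F|SRS^{-1}.$$
Hence $F$ is fixed by $SR=STS^{-1}$, and then by $RS=T$. These two matrices generate $\G$. Therefore $F=F|(-I)=-F$.
\end{proof}

We can now prove the main result.

\begin{thm}\label{thm:main}
Fix an even integer $N\geq2$. As $d\to\infty$ through even integers, the proportion of $\rho\in\mc{X}_d$ which are irreducible and satisfy
$$\dim\mc{H}(1,\rho)=\max\{0,\chi(\rho)\},\qquad\dim\mc{S}(1,\bar\rho)=\max\{0,-\chi(\rho)\}$$
tends to one. Here $\chi(\rho)$ is given by \eqref{eq:chi}. The same holds among the $\rho$ with any prescribed number $\ell\leq d^{2/5}$ of leaves, $\ell\equiv d\pmod 3$.
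\end{thm}

\begin{proof}
The second statement implies the first, and irreducibility is in Lemma \ref{lem:chi}. By that Lemma there is a sequence $m_0\to\infty$ with $|\chi(\rho)|\geq m_0+8$ a.a.s. The formulas fail only if both spaces are nonzero. So if the Theorem is false, then along a subsequence one of the events
$$\{\chi(\rho)\geq m_0+8,\ \mc{S}(1,\bar\rho)\neq0\},\qquad\{\chi(\rho)\leq-m_0-8,\ \mc{H}(1,\rho)\neq0\}$$
has probability bounded below. We treat the first event, and call it $\mc{E}$. For the second, exchange the roles of $\mc{H}(1,\rho)$ and $\mc{S}(1,\bar\rho)$ in what follows.

To each good $\rho\in\mc{E}$ assign a normalized form $f(\rho)\in\mc{S}(1,\bar\rho)$. To each good $\rho$ with $\dim\mc{H}(1,\rho)\geq m_0$ assign a balanced normalized basis $\Phi(\rho)$ of that space. In all other cases assign zero. Choose $(\rho,v)$ at random, let $\rho'$ be the flip, and put
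$$f=f(\rho'),\qquad\Phi=\Phi(\rho).$$
The estimates of Section \ref{sec:growth} apply to both, because $(\rho',v)$ has the same law as $(\rho,v)$. By \eqref{eq:eight}, the probability that $f\neq0$ and $\Phi=0$ tends to zero.

Pass to a subsequence along which $f_v$, $K_v$ and the indicator of $\Phi\neq0$ converge jointly in law, and call the first two limits $F$ and $K$. Since $f$ is normalized, $F\not\equiv0$ with positive probability. Given $\Phi\neq0$, the law of $K_v$ is a mixture of laws from the tight family covered by Proposition \ref{prop:szego}, so its limit is a mixture of their limits. Hence, almost surely on the event $F\not\equiv0$, the kernel $K(z,w)$ is a nonzero multiple of $1/(z-\bar w)$.

Fix $w\in\bb{H}$. The function $K_v(\cdot,w)$ is the $v$-component of a form in $\mc{H}(1,\rho)$. By Lemma \ref{lem:flip}, $J_\infty(f_v,K_v(\cdot,w))=0$ a.a.s. We estimate the tail by \eqref{eq:tail} with $Y'=\infty$, using
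$$\big|(K_v(\cdot,w)|\gamma_j)(z)\big|\leq\|\Phi_{v\gamma_j}(z)\|\,\|\Phi_v(w)\|.$$
Cut the vertical integrals at the heights $Y^{2^n}$, stopping at the first which is at least $d^2$. Each piece is at most $\|\Phi_v(w)\|$ times a product of two of the quantities estimated in Corollary \ref{cor:tail}, and so is each horizontal integral. By Cauchy-Schwarz, $|J_\infty-J_Y|\leq\|\Phi_v(w)\|\,Z_Y$, where
$$\E Z_Y^{1/2}\leq C\sum_{n\geq0}(2^n\log Y)^{-1/4}\leq C(\log Y)^{-1/4}\qquad(4\leq Y\leq d).$$
This uses no independence between $f$ and $\Phi$.

For fixed $Y$, the form $J_Y$ is continuous for locally uniform convergence. Letting $d\to\infty$, we conclude that $J_Y(F,K(\cdot,w))\to0$ in probability as $Y\to\infty$. By Corollary \ref{cor:tail} and Fatou's lemma, $F$ almost surely satisfies the growth hypotheses of Lemma \ref{lem:cauchy}. Let $w$ run through a countable dense set. On the event $F\not\equiv0$, the function $J$ of that Lemma then vanishes almost surely, and so $F\equiv0$. This contradiction completes the proof.
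\end{proof}

Substituting in \eqref{eq:mk} gives the Hilbert-Poincar\'e series.

\begin{cor}\label{cor:hp}
Put $\chi^\pm=\max\{0,\pm\chi(\rho)\}$. For a proportion of $\rho\in\mc{X}_d$ tending to one,
$$\sum_k\dim\mc{H}(k,\rho)\,t^k=\frac{P(t)}{(1-t^4)(1-t^6)},$$
where
\begin{multline*}
P(t)=\chi^+t+\big(\tfrac d2-d_1+\chi\big)t^3+(d_2-\chi^-)t^5\\
+(d_1-\chi^+)t^7+\big(\tfrac d2-d_2-\chi\big)t^9+\chi^-t^{11}.
\end{multline*}
In particular, the minimal weight of such a $\rho$ is one exactly when $\chi(\rho)>0$.\qed
\end{cor}

If a subgroup of $\G$ does not contain $-I$, then $\langle S\rangle$ acts freely on its cosets, so its index is divisible by four.

\begin{cor}\label{cor:subgroups}
As $n\to\infty$, the proportion of subgroups of index $4n$ in $SL_2(\bb{Z})$ which have a nonzero cusp form of weight one, among those not containing $-I$, tends to zero. The same holds among the torsion-free subgroups of index $12n$. For almost all subgroups in either class, the dimension of the space of weight one forms is half the number of regular cusps.
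\end{cor}

\begin{proof}
Take $N=2$. If $\rho\in\mc{X}_d$ has a connected graph, which holds a.a.s., then the stabilizer $\G'$ of $e_1\in\Omega$ has index $2d$ and does not contain $-I$. Each such subgroup arises from exactly $2^{d-1}(d-1)!$ representations. It is torsion-free exactly when $\ell=0$. The map $f\mapsto f_{e_1}$ identifies the forms and cusp forms for $\rho=\bar\rho$ with those for $\G'$. Finally $d_1=d_2$, so by \eqref{eq:chi} and \eqref{eq:orbit} the integer $\chi(\rho)$ is half the number of regular cusps of $\G'$. It is nonnegative, and Theorem \ref{thm:main} applies.
\end{proof}

\end{document}
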